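\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ann}{\textup{Ann}}
\newcommand{\Circ}{\textup{Circ}}

\begin{document}

\title[Percolation at the self-dual level]{Percolation at the self-dual level for a smooth isotropic field of finite range}
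\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Percolation; random fields; finite dependence; interval exchanges}
\subjclass[2020]{60K35; 60G60; 37E05}

\begin{abstract}
We construct a smooth random field $f$ on the plane which is $1$-dependent, and invariant in law under all isometries and under $f\mapsto -f$, but for which $\{f>0\}$ and $\{f<0\}$ both have unbounded components almost surely. Its critical level is zero, so it percolates at criticality. If reflection invariance is dropped, one can arrange that there is no bounded nodal domain at all. Independence therefore cannot take the place of the FKG inequality in Harris' theorem. As a consequence, symmetric self-dual finitely dependent models obey no universal lower bound on circuit probabilities, even on the triangular lattice.

The nodal domains follow the orbits of a random interval exchange. We show that (i) bounded orbits force the existence of saddle connections, (ii) saddle connections force arithmetic coincidences, and (iii) these coincidences can be made too rare to block the orbits. The field is not Gaussian and zero is not a regular value; the boundedness of the nodal lines of the random plane wave is not settled here.
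\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

This paper is about the role of positive associations (the `FKG inequality') in the absence of percolation at a planar self-dual point. We build a model that shares the following features with critical Bernoulli percolation, each in a strong form:
\begin{itemize}
\item \textit{symmetry in space}: its law is invariant under every isometry of the plane;
\item \textit{symmetry in colour}: its law is invariant under exchange of the two colours;
\item \textit{independence}: regions at distance one from each other are exactly independent.
\end{itemize}
Nevertheless both colours percolate. The tools come mostly from one-dimensional dynamics, and are described informally in Section~\ref{ss:strategy}.

\subsection{Level set percolation at the self-dual level}\label{ss:background}
Let $f:\R^2\to\R$ be a continuous stationary random field with the same law as $-f$. Following \cite{mrv}, we consider the excursion sets $\{f\geq-\ell\}$, which increase with the level $\ell\in\R$. The components of $\{f\neq0\}$ are the \textit{nodal domains}. By analogy with the theorems of Harris \cite{ha60} and Kesten \cite{ke80}, one expects the critical level to be $\ell=0$, and one expects all nodal domains to be bounded.

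\smallskip
Under positive associations the second statement is well understood. In the discrete setting, infinite clusters of the two colours cannot coexist under mild further assumptions; see \cite{gkr88}, Zhang's argument in \cite{gr99}, and \cite{sh05}. Alexander \cite{al96} treated the level lines of random fields. On the quantitative side, K\"ohler-Schindler and Tassion \cite{kt23} proved that symmetry and positive associations imply Russo--Seymour--Welsh (RSW) estimates with constants that do not depend on the model.

\smallskip
Without positive associations there are partial results. Beffara and Gayet \cite{bg17} obtained RSW estimates in a perturbative regime. Muirhead, Rivera and Vanneuville \cite{mrv} showed that the critical level is zero for a wide class of Gaussian fields, using planarity, ergodicity, symmetry and hypercontractivity. They conjectured that the nodal lines of these fields are bounded \cite[Section 1.5.1]{mrv}, and they proved the corresponding statement for nodal lines in a half-plane that touch its boundary. Klausen and Kravitz \cite{kk26} proved half-plane non-coexistence for general lattice models; see also Tim\'ar \cite{ti26}.

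\smallskip
It is also known that some hypothesis must replace FKG in the full plane. The uniform spanning tree and its dual are both infinite \cite{pe91}, H\"aggstr\"om and Mester \cite{hm09} found coexistence in a model with finite energy, and \cite{kt23} notes that a symmetric mixture of parallel lines violates RSW. All of these examples are organised by long-range dependence. It is thus natural to hope that symmetry together with strong enough spatial independence forces nodal domains to be bounded. We show that it does not. We know of no earlier finitely dependent isotropic model with coexistence.

\subsection{Percolation at the zero level}\label{ss:main}
We call a field \textit{$1$-dependent} if its restrictions to any two closed sets at distance at least one are independent. We call it \textit{uniformly smooth} if it is $C^\infty$ and each of its partial derivatives, including the field itself, is bounded by a deterministic constant.

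\begin{theorem}[Percolation at the zero level]\label{t:main}
There is a uniformly smooth random field $f$ on $\R^2$ such that:
\begin{enumerate}[(i)]
\item the law of $f$ is invariant under all isometries of $\R^2$ and under $f\mapsto-f$;
\item $f$ is $1$-dependent;
\item $\prob[f(0)=0]=0$;
\item almost surely, for every $\ell<0$, all components of $\{f\geq-\ell\}$ are bounded;
\item almost surely, both $\{f>0\}$ and $\{f<0\}$ have an unbounded component.
\end{enumerate}
\end{theorem}

By (iv) and (v) the critical level is zero, and percolation occurs at the critical level. The set $\{f=0\}$ also contains unbounded curves (Remark~\ref{r:lines}). If we give up reflections, a simpler version of the construction gives a stronger conclusion.

\begin{theorem}[No bounded nodal domain]\label{t:chiral}
There is a uniformly smooth random field on $\R^2$, invariant in law under translations, rotations and $f\mapsto-f$, which satisfies (ii)--(iv) above and almost surely has no bounded nodal domain.
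\end{theorem}

\begin{remark}\label{r:wild}
In both theorems, zero is not a regular value of $f$. The nodal domains are ribbons of varying width, every large ball is traversed infinitely many times by them, and the zero set is transversally a Cantor set. This does not weaken the conclusion (v), which concerns two disjoint open sets. It is, however, essential to our proof.
\end{remark}

\subsection{Circuit estimates are not universal}\label{ss:rsw}
The construction also has consequences for fields with regular zero sets, and for lattice models. Let $B(z,r)$ be the closed ball of radius $r$ about $z$, let $\Ann(r,R)=\{r\leq|z|\leq R\}$, and let $\Circ_0(r,R)$ be the event that $\{f\geq0\}\cap\Ann(r,R)$ contains a circuit surrounding the inner disc.

\smallskip
Consider a symmetric self-dual model in which squares are crossed with probability $1/2$. If it is positively associated, then \cite{kt23} bounds the probability of a circuit in $\Ann(r,2r)$ from below by a universal constant. If it is also $1$-dependent, it follows that $\prob[\Circ_0(r,R)]\to1$ as $R/r\to\infty$, uniformly over $r\geq1$ and over the model. Without positive associations no positive lower bound survives.

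\begin{corollary}[No universal circuit estimate]\label{c:rsw}
For every $\eps>0$ there is an $r\geq1$ such that the following holds for every $R>r$.
\begin{enumerate}[(a)]
\item There is a $C^\infty$ field satisfying (i) and (ii) of Theorem~\ref{t:main}, for which zero is almost surely a regular value, such that $\prob[\Circ_0(r,R)]\leq\eps$.
\item For some $k\in\N$ there is a $k$-dependent site percolation on the triangular lattice, invariant under the lattice symmetries and under exchange of colours, such that the probability of a monochromatic circuit around the inner disc of $\Ann(rk,Rk)$ is at most~$\eps$.
\end{enumerate}
\end{corollary}

\subsection{A strategy for avoiding closed loops}\label{ss:strategy}
A local rule cannot see whether a long curve is about to close up. Our solution is to let each curve carry a counter, stored in its position among infinitely many parallel strands.

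\subsubsection{Reflections in triangles}
Triangulate the plane and give each edge an integer length, so that the boundary of each triangle is a circle. Inside each triangle, join the boundary point $x$ to the point $\delta-x$, where $\delta$ depends on the triangle. These chords are nested, so they fit together into disjoint curves. Each time a curve passes through a triangle, its position along the edge changes by $-\delta$ modulo one. The sign of this change does not depend on the direction of travel. If every $\delta$ is congruent to one irrational number, the position never repeats and no curve can close.

The resulting dynamics is an infinite \textit{linear involution}, or non-orientable interval exchange, in the sense of Danthony and Nogueira \cite{dn90}.

\subsubsection{Bounded orbits and connections}
A curve could be bounded without being closed. We rule this out by adapting Keane's minimality argument for interval exchanges \cite{ke75}. A bounded invariant set is a finite union of arcs, and its boundary is made of \textit{connections}, that is, of curves that run from a vertex to a vertex.

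\subsubsection{Restoring the reflections}
A reflection of the plane turns $\delta$ into $-\delta$, so in a reflection invariant model the counter can return to its initial value. Drawing each $\delta$ from a continuous law would prevent this, but the curves could then not be coloured by a local rule; our colouring needs all the $\delta$ to lie in a fixed countable group. We therefore draw them from a countable set of rationally independent numbers, under a law with a very heavy tail. A long curve then typically meets some value in only one triangle, and nothing can cancel it. Connections still occur, but a renormalisation argument in the style of Gou\'er\'e \cite{go08} shows that they leave an unbounded region untouched.

\subsubsection{From curves to a field}
Finally we colour a countable invariant family of curves and thicken each one into an open ribbon, as in Denjoy's construction for circle maps \cite{de32}. The field is positive on the ribbons of one colour and negative on those of the other.

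\subsection{Limitations and open problems}\label{ss:open}
We neither prove nor disprove the Gaussian conjecture of \cite{mrv}, and in particular we obtain nothing new for the random plane wave. What Theorem~\ref{t:main} shows is that a proof must use more than planarity, symmetry, smoothness and decay of dependence. It has to rely on something like Gaussianity, finite energy or regularity of the zero set. We do not know whether regularity alone is enough.

\begin{question}
Is there a field as in Theorem~\ref{t:main} for which zero is almost surely a regular value? Is there a finitely dependent site percolation on the triangular lattice, with the symmetries in Corollary~\ref{c:rsw}(b), in which both colours percolate?
\end{question}

Corollary~\ref{c:rsw} shows that a negative answer could not come from a circuit estimate depending only on the range of dependence. It makes no claim about crossings of long rectangles.

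\subsection{Outline of the paper}
Section~\ref{s:proof} defines the model and deduces the main results from two propositions about its orbits. The first proposition is deterministic and is proved in Section~\ref{s:orbits}. The second is probabilistic and is proved in Section~\ref{s:connections}. Appendix~\ref{s:app} contains the properties of the underlying triangulation.

\section{Proof of the main results}\label{s:proof}

We define two models in parallel. The \textit{symmetric model} will give Theorem~\ref{t:main}, and the \textit{chiral model} will give Theorem~\ref{t:chiral}.

\subsection{A decorated triangulation}\label{ss:model}
Let $\Pi$ be a Poisson process on $\R^2\times(0,\infty)$ with Lebesgue intensity, and regard $(z,t)\in\Pi$ as a point arriving at $z$ at time $t$. Let $V\subset\R^2$ be the set of points that are the first to arrive in at least one open unit disc.

\begin{lemma}\label{l:triangulation}
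Almost surely $V$ is locally finite, and its Delaunay tessellation is a triangulation of the plane by triangles of diameter at most $2$. The triangles that meet a set $A$ are determined by the points of $\Pi$ that arrive within distance $4$ of $A$. There is a constant $K$ such that, for $a\geq1$, the expected number of triangles meeting $B(0,a)$ is at most $Ka^2$.
\end{lemma}

The proof is in Appendix~\ref{s:app}. We call the closed triangles \textit{cells}. Two cells are \textit{adjacent} if they share an edge.

\smallskip
\noindent\textit{Signs and lengths.} Given $\Pi$, assign independent uniform signs $s_v\in\{\pm1\}$ to the vertices. Give the edge $e=uv$ the \textit{length}
\[
\lambda(e)=\begin{cases}2&\text{if }s_u=s_v,\\ 1&\text{if }s_u\neq s_v,\end{cases}
\]
and identify $e$ affinely with an interval of this length. Distances along edges refer to this identification unless they are called Euclidean. The boundary of a cell $\Delta$ becomes a circle of length $D_\Delta$, which is even because the sign changes an even number of times around $\Delta$. We choose a vertex $v_\Delta$ of $\Delta$ as origin and parametrise $\partial\Delta$ anticlockwise by $\R/D_\Delta\Z$. All vertices have integer coordinates.

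\smallskip
\noindent\textit{Reflections.} Fix real numbers $\beta,\alpha_1,\alpha_2,\dots$ such that $1,\beta,\alpha_1,\alpha_2,\dots$ are linearly independent over $\Q$. Fix also a law $\nu$ on $\N$ with infinite support; it will be chosen in Proposition~\ref{p:free}. Given $\Pi$ and the signs, and independently for each cell, let
\begin{equation}\label{e:delta}
\rho_\Delta(x)=\delta_\Delta-x,\qquad \delta_\Delta=2k_\Delta+\eps_\Delta\,\alpha_{L_\Delta}\in\R/D_\Delta\Z,
\end{equation}
where $k_\Delta$ is uniform in $\Z/(D_\Delta/2)\Z$.
\begin{itemize}
\item In the symmetric model, $\eps_\Delta$ is a uniform sign and the \textit{label} $L_\Delta$ has law $\nu$, with $k_\Delta,\eps_\Delta,L_\Delta$ independent.
\item In the chiral model, $\eps_\Delta=1$ and $L_\Delta=1$.
\end{itemize}

Moving the origin to another vertex changes $\delta_\Delta$ by an even integer, and reversing the orientation changes $\delta_\Delta$ into $-\delta_\Delta$. So the law of $\rho_\Delta$, as a map of $\partial\Delta$, does not depend on the origin, and in the symmetric model it does not depend on the orientation either. Hence the decorated triangulation is invariant in law under all isometries in the symmetric model, and under orientation preserving isometries in the chiral model. In both models its law is unchanged if all the signs are flipped while the reflections are kept.

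The construction is local:
\begin{equation}\label{e:local}
\begin{gathered}
\text{if $A$ and $A'$ are at Euclidean distance more than $8$, then the decorated cells}\\
\text{meeting $A$ are independent of the decorated cells meeting $A'$.}
\end{gathered}
\end{equation}
Indeed, by Lemma~\ref{l:triangulation} the two families of cells are determined by disjoint parts of $\Pi$, and they have no cell or vertex in common.

\subsection{The interval exchange}\label{ss:exchange}
Let $\Omega$ be the disjoint union of the circles $\partial\Delta$. We think of $(\Delta,x)\in\Omega$ as a particle about to enter $\Delta$ at $x$. We call $(\Delta,x)$ \textit{singular} if $x$ is a vertex of $\Delta$. An \textit{arc} will mean a half-open arc $[p,q)$ of positive length in one of the circles.

Suppose that an edge of length $\lambda$ occupies the coordinates $[a,a+\lambda]$ in the cell $\Delta$, and the coordinates $[a',a'+\lambda]$ in the adjacent cell $\Delta'$. Set
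\[
J(\Delta,y)=(\Delta',\,a'+a+\lambda-y)\qquad\text{for }y\in(a,a+\lambda].
\]
This is the same point of the plane, seen from $\Delta'$. The map $J$ sends $(a,a+\lambda]$ onto $[a',a'+\lambda)$, so it is a bijection of $\Omega$. Hence so is
\[
T(\Delta,x)=J\big(\Delta,\rho_\Delta(x)\big).
\]
Three properties can be read from the definition.
\begin{enumerate}[(T1)]
\item If $T(\Delta,x)=(\Delta',x')$, then $\Delta'$ is adjacent to $\Delta$ and $x'\equiv x-\delta_\Delta\pmod 1$.
\item Each circle $\partial\Delta$ is the union of three arcs, whose left endpoints are its three points $\omega$ with $T\omega$ singular. The map $T$ translates these arcs onto half-open sides of the three cells adjacent to $\Delta$, one for each. In particular, $T$ and $T^{-1}$ preserve length and send finite unions of arcs to finite unions of arcs.
\item If $T\omega$ is not singular, then $T$ translates a neighbourhood of $\omega$ onto a neighbourhood of~$T\omega$.
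\end{enumerate}

\begin{definition}[Connections and free cells]\label{d:connection}
A \textit{connection} is a sequence $\omega,T\omega,\dots,T^n\omega$ with $n\geq1$, in which the first and last terms are singular and the others are not. It \textit{visits} the cells $\Delta_0,\dots,\Delta_{n-1}$ of $\omega,\dots,T^{n-1}\omega$, and its \textit{support} is the union of these cells. A cell is \textit{free} if no connection visits it. A \textit{free cluster} is a maximal set of free cells that is connected under adjacency.
\end{definition}

Since vertices have integer coordinates, (T1) shows that every connection satisfies
\begin{equation}\label{e:relation}
\sum_{j=0}^{n-1}\eps_{\Delta_j}\,\alpha_{L_{\Delta_j}}\in\Z .
\end{equation}
A cell that is visited several times contributes the same term each time, so it can never cancel itself.

\smallskip
Here are the two results on which everything rests.

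\begin{proposition}[Free cells carry no bounded orbits]\label{p:orbits}
In either model, suppose that $\Delta$ belongs to an infinite free cluster. Then for every $x\in\partial\Delta$, the orbit of $(\Delta,x)$ under $T$ passes through infinitely many cells.
\end{proposition}

\begin{proposition}[Free cells percolate]\label{p:free}
There is a law $\nu$ with infinite support for which the symmetric model almost surely has an infinite free cluster.
\end{proposition}

We shall use the following observation twice.

\begin{lemma}[Exploration]\label{l:explore}
In the symmetric model, condition on $\Pi$ and the signs, and fix $\omega\in\Omega$. List the distinct cells of $\omega,T\omega,T^2\omega,\dots$ in order of first appearance. Their labels form an i.i.d.\ sequence with law $\nu$, provided that a finite list is continued by independent samples from $\nu$.
\end{lemma}

\begin{proof}
Given the reflections of the first $i$ cells in the list, we can follow the orbit until it first enters another cell, or see that it never does. So these reflections determine whether there is an $(i+1)$-th cell, and which cell it is. The decoration of that cell has not yet been examined, and is independent of the decorations that have.
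\end{proof}

\subsection{From orbits to nodal domains}\label{ss:field}

\subsubsection{Colours}
Let $\Gamma\subset\R$ be the group generated by $1,\alpha_1,\alpha_2,\dots$, and put
\[
P=(\beta+\Gamma)\cup(-\beta+\Gamma).
\]
For $x=\pm\beta+n+\sum_i n_i\alpha_i\in P$, define $\chi(x)=(-1)^n$. The set $P$ is countable and contains no integer, and $\chi(-x)=\chi(x)=-\chi(x+1)$.

A point on the edge $e=uv$ at distance $x\in P$ from $u$ is called \textit{coloured}, and its \textit{colour} is $s_u\chi(x)$. Measuring from the other endpoint gives the same result, because
\[
s_v\,\chi(\lambda(e)-x)=s_v(-1)^{\lambda(e)}\chi(x)=s_u\chi(x).
\]
Every edge carries points of both colours.

The vertex with coordinate $a$ on $\partial\Delta$ has sign $(-1)^a s_{v_\Delta}$. So the coloured points of $\partial\Delta$ are those with coordinate $x\in P$, and their colour is $s_{v_\Delta}\chi(x)$. By \eqref{e:delta}, the reflection $\rho_\Delta$ sends each coloured point to a point of the same colour. It fixes no coloured point, since $2x\notin\Gamma$ for $x\in P$.

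\subsubsection{Gates}
Fix positive numbers $m(x)$, $x\in P$, such that
\[
m(x+1)=m(-x)=m(x)\qquad\text{and}\qquad\sum_{x\in P\cap(0,1)}m(x)=1 .
\]
Consider the coloured point at distance $x$ from the endpoint $u$ of an edge $e$, and let $M(x)=\sum_{y\in P\cap(0,x)}m(y)$. The \textit{gate} of this point is the open interval of points of $e$ whose distance from $u$ lies in $(M(x),M(x)+m(x))$.

By the symmetries of $m$, the gate does not depend on the choice of the endpoint $u$. The gates on $e$ are disjoint, they appear in the same order as the coloured points, and their union has full length in $e$. The gate of $x$ has Euclidean length at most $2m(x)$.

\subsubsection{Bands and ribbons}
For each cell $\Delta$, let $\varphi_\Delta$ be an affine map from $\Delta$ onto an equilateral triangle centred at the origin, followed by the radial, positively homogeneous map from this triangle onto the closed unit disc. It is bi-Lipschitz, and is unique up to an isometry of the disc.

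Let $x$ be a coloured point of $\partial\Delta$, and let $I$ and $I'$ be the gates of $x$ and $\rho_\Delta(x)$. The \textit{band} joining $I$ and $I'$ is the preimage under $\varphi_\Delta$ of the interior of the convex hull of $\varphi_\Delta(I\cup I')$. It is a connected open subset of the interior of $\Delta$.

Each gate is joined to exactly two bands, one in each cell containing it, and each band joins two gates. So gates and bands link up into cycles and bi-infinite chains. We call the union of the gates and bands of one cycle or chain a \textit{ribbon}.

\begin{lemma}\label{l:ribbons}
The ribbons are pairwise disjoint connected open sets, and the complement of their union has zero area. All gates of a ribbon have the same colour. If $\omega\in\Omega$ is coloured, then the gates of $T^n\omega$, $n\in\Z$, are the successive gates of a ribbon.
\end{lemma}

\begin{proof}
The last two statements follow from the definitions, since $\rho_\Delta$ preserves colours.

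The pairs $\{x,\rho_\Delta(x)\}$ are level sets of the distance, along $\partial\Delta$, to a fixed point of $\rho_\Delta$. They are therefore nested. Given two distinct pairs, the unit circle can be cut at two points so that the images of the gates of one pair lie on one side, and those of the other pair lie on the other side. The chord through the two points separates the two convex hulls. Thus distinct bands are disjoint, and so are distinct ribbons.

Let $z$ be a point of a gate $I\subset\partial\Delta$. All points of the open disc close enough to $\varphi_\Delta(z)$ lie in the interior of the convex hull of $\varphi_\Delta(I)$. Hence $I$ and its two bands together contain a neighbourhood of $z$. This shows that ribbons are open and connected.

Finally, fix a cell and $\eta>0$. Choose finitely many bands whose gates have images covering all of the unit circle except for a length at most $\eta$. Because the pairs are nested, the rest of the disc is covered by finitely many convex hulls of one or two circular intervals, and these intervals have total length at most $\eta$. The convex hull of two circular intervals of total length $t$ lies within distance $t$ of a chord, so its area is $O(t)$. The uncovered area is thus $O(\eta)$. Let $\eta\to0$, and recall that $\varphi_\Delta$ is bi-Lipschitz.
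\end{proof}

\subsubsection{The field}
Let $U^+$ and $U^-$ be the unions of the ribbons of colour $+1$ and $-1$. Put $\sigma(y,t)=\pm1$ if the open disc of radius $t$ about $y$ is contained in $U^\pm$, and $\sigma(y,t)=0$ otherwise. Let $\psi$ be a smooth radial function which is positive on the open unit disc and zero elsewhere. Define
\begin{equation}\label{e:field}
F(z)=\int_0^1\!\!\int_{\R^2}e^{-1/t}\,\psi\Big(\frac{z-y}{t}\Big)\,\sigma(y,t)\,dy\,dt .
\end{equation}

\begin{lemma}\label{l:field}
The field $F$ is uniformly smooth, with $\{F>0\}=U^+$ and $\{F<0\}=U^-$. Its restrictions to sets at distance more than $12$ are independent. There is a deterministic constant $K_1$ such that $|F|\leq K_1m(x)$ on the gate of any coloured point with coordinate $x$.
\end{lemma}

\begin{proof}
Differentiating under the integral gives, for every multi-index $a$,
\[
|\partial^aF|\leq\|\partial^a\psi\|_{L^1}\int_0^1e^{-1/t}\,t^{2-|a|}\,dt<\infty .
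\]
Only discs containing $z$ contribute to $F(z)$. If $z\in U^+$, then none of these discs lies in $U^-$, and all the small ones lie in $U^+$, so $F(z)>0$. Likewise $F<0$ on $U^-$, and $F=0$ outside $U^+\cup U^-$.

The value $F(z)$ is determined by the decorated cells meeting $B(z,2)$, so the independence follows from \eqref{e:local}. The endpoints of a gate belong to no ribbon, so $F$ vanishes there. The last bound therefore holds with $K_1$ equal to twice the deterministic bound on $|\nabla F|$.
\end{proof}

In particular, the nodal domains of $F$ are exactly the ribbons.

\subsection{Conclusion}\label{ss:conclusion}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:chiral}]
Take $\nu$ as in Proposition~\ref{p:free}, and set $f(z)=F(13z)$. By Lemma~\ref{l:field}, $f$ is uniformly smooth and $1$-dependent. The passage from the decorated triangulation to $F$ commutes with isometries, and flipping all the signs replaces $F$ by $-F$. This gives the invariance properties in both models. The zero set has zero area by Lemma~\ref{l:ribbons}, so $\prob[f(0)=0]=0$ by stationarity and Fubini's theorem.

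\smallskip
\noindent\textit{The zero level.} In the symmetric model there is almost surely a cell $\Delta$ in an infinite free cluster, by Proposition~\ref{p:free}. By Proposition~\ref{p:orbits} and Lemma~\ref{l:ribbons}, every ribbon with a gate on $\partial\Delta$ meets infinitely many cells, and is therefore unbounded. Both colours occur on $\partial\Delta$, which proves (v).

In the chiral model, \eqref{e:relation} reads $n\alpha_1\in\Z$, which is impossible. There are no connections, so all the cells form a single infinite free cluster. By Proposition~\ref{p:orbits}, every ribbon is unbounded.

\smallskip
\noindent\textit{Negative levels.} It is enough to show, for each rational $h>0$, that $\{F\geq h\}$ almost surely has no unbounded component. Such a component would be contained in one ribbon, which must be a bi-infinite chain. Every gate of a bi-infinite chain separates it. So the component would meet all the gates of a half of the chain, and we can choose this half to be unbounded.

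By Lemma~\ref{l:field}, there would then be a coloured $\omega\in\Omega$ whose forward orbit passes through infinitely many cells and has all its coordinates in
\[
\Phi=\{x\in P: m(x)\geq h/K_1\}.
\]
This deterministic set is finite modulo one. In the chiral model we have a contradiction, since by (T1) the coordinates along an orbit are distinct modulo one.

In the symmetric model, (T1) gives $\delta_\Delta\in\Phi-\Phi+\Z$ for every cell $\Delta$ on the orbit. The labels of all these cells therefore lie in a fixed finite set. As $\nu$ has infinite support, Lemma~\ref{l:explore} shows that this has probability zero for each $\omega$. There are only countably many coloured $\omega$, so (iv) follows.
\end{proof}

\begin{remark}\label{r:lines}
The sides of the bands of an unbounded ribbon join up into two unbounded curves. These lie on the boundary of a nodal domain, and hence in $\{F=0\}$.
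\end{remark}

\begin{proof}[Proof of Corollary~\ref{c:rsw}]
Let $f$ be as in Theorem~\ref{t:main}. Choose $r\geq1$ so that, with probability at least $1-\eps/2$, the ball $B(0,r/2)$ meets unbounded components of both $\{f>0\}$ and $\{f<0\}$. Fix $R>r$. On this event there are compact paths $\gamma^\pm\subset\{\pm f>0\}$ from $B(0,r/2)$ to the complement of $B(0,2R)$.

\smallskip
(a) Let $g=\psi_1*W$, where $W$ is an independent white noise and $\psi_1\not\equiv0$ is smooth, radial and supported in $B(0,1/2)$. For $\eta>0$, the field $f_\eta=f+\eta g$ is smooth and satisfies (i) and (ii). Given $f$, the vector $(f_\eta(z),\nabla f_\eta(z))\in\R^3$ is Gaussian with a non-degenerate covariance matrix that does not depend on $z$.

Bulinskaya's lemma \cite[Lemma 11.2.10]{at07} states that a $C^1$ random map from $\R^2$ to $\R^3$ whose one-point densities are uniformly bounded almost surely has no zero. So zero is almost surely a regular value of $f_\eta$. On the event above, $f_\eta<0$ on $\gamma^-$ for all sufficiently small $\eta$, and this prevents $\Circ_0(r,R)$. Hence $\prob[\Circ_0(r,R)]\leq\eps$ for $f_\eta$ when $\eta$ is small enough.

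\smallskip
(b) Colour each vertex $v$ of the triangular lattice of unit mesh by the sign of $f(v/k)$, which is almost surely non-zero. This model is $k$-dependent and has the required symmetries. On the event above, for all sufficiently large $k$, there are lattice paths of both colours crossing $\Ann(rk,Rk)$, namely any lattice paths that stay within a bounded distance of $k\gamma^+$ and $k\gamma^-$. A circuit around the inner disc shares a vertex with each of them, so it cannot be monochromatic. Take $k$ large.
\end{proof}

\section{Bounded orbits create connections}\label{s:orbits}

In this section we prove Proposition~\ref{p:orbits}. The argument is deterministic, and follows the classical one for interval exchanges \cite{ke75}.

Fix a finite set $\Lambda$ of cells, and let $\Omega_\Lambda\subset\Omega$ be the union of their circles. We study the \textit{trapped set}
\[
X=\{\omega\in\Omega: T^{-n}\omega\in\Omega_\Lambda\text{ for all }n\geq0\}.
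\]

\subsection{The structure of the trapped set}

\begin{lemma}\label{l:arcs}
The set $X$ is a finite, possibly empty, union of arcs, and $TX=X$.
\end{lemma}

\begin{proof}
Let $E=\Omega_\Lambda\setminus T\Omega_\Lambda$ be the set of entry points. By (T2) it is a finite union of half-open sides. The \textit{passage} of $\omega\in E$ is the longest initial segment of $\omega,T\omega,T^2\omega,\dots$ that stays in $\Omega_\Lambda$. Since $T$ is injective and $E\cap T\Omega_\Lambda=\emptyset$, no point occurs twice in one passage or belongs to two different passages. The union of all the passages is $\Omega_\Lambda\setminus X$.

Let $S$ be the finite set of $\omega\in\Omega_\Lambda$ such that $T\omega$ is singular. Only finitely many passages meet $S$. Cut the sides making up $E$ at the starting points of these passages. This divides $E$ into finitely many arcs; let $I$ be one of them.

Suppose that $I,TI,\dots,T^nI$ all lie in $\Omega_\Lambda$, and that $T^n$ translates $I$ onto an arc. By the choice of the cuts, the interior of $T^nI$ contains no point of $S$. By (T2), $T^{n+1}$ also translates $I$ onto an arc. This arc lies in a single circle, so it is either contained in $\Omega_\Lambda$ or disjoint from it.

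The arcs $I,TI,\dots$ obtained in this way inside $\Omega_\Lambda$ are disjoint and have equal lengths, while $\Omega_\Lambda$ has finite length. So after finitely many steps the whole arc leaves $\Omega_\Lambda$. It follows that $\Omega_\Lambda\setminus X$ is a finite union of arcs, and hence so is $X$.

By definition $T^{-1}X\subset X$. By (T2), the set $X\setminus T^{-1}X$ is a finite union of arcs and has length zero, so it is empty.
\end{proof}

Let $\partial X$ be the set of points at which the indicator function of $X$ is discontinuous, for the usual topology on each circle. By Lemma~\ref{l:arcs} this set is finite.

\begin{lemma}\label{l:boundary}
If $(\Delta,x)\in\partial X$, then $\Delta$ is not free.
\end{lemma}

\begin{proof}
By (T3) and the identity $TX=X$,
\begin{equation}\label{e:boundary}
\text{if $T\omega'$ is not singular, then}\qquad \omega'\in\partial X\iff T\omega'\in\partial X .
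\end{equation}
Let $\omega=(\Delta,x)\in\partial X$.

Suppose first that none of $T\omega,T^2\omega,\dots$ is singular. By \eqref{e:boundary} they all lie in the finite set $\partial X$. As $T$ is injective, $T^p\omega=\omega$ for some $p\geq1$. By (T3), $T^p$ is a translation near $\omega$, and it fixes $\omega$. So all points near $\omega$ are periodic and pass through the same cells as $\omega$. The indicator function of $X$ is then constant near $\omega$, a contradiction. Hence there is a least $n\geq1$ such that $T^n\omega$ is singular.

Suppose next that none of $\omega,T^{-1}\omega,T^{-2}\omega,\dots$ is singular. By \eqref{e:boundary} they all lie in $\partial X$, so $\omega$ is periodic. Its whole orbit then avoids the singular points, contrary to what we have just shown. Hence there is a least $j\geq0$ such that $T^{-j}\omega$ is singular.

The sequence $T^{-j}\omega,\dots,T^n\omega$ is a connection, and it visits $\Delta$.
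\end{proof}

\subsection{Propagation through free cells}

\begin{proof}[Proof of Proposition~\ref{p:orbits}]
Suppose that the orbit of $(\Delta,x)$ stays in a finite set $\Lambda$ of cells, so that $(\Delta,x)\in X$. A circle is connected, so by Lemma~\ref{l:boundary} the circle of a free cell is either contained in $X$ or disjoint from it. In particular, the circle of $\Delta$ is contained in $X$.

Let $\Delta_1$ and $\Delta_2$ be adjacent free cells, and suppose that the circle of $\Delta_1$ is contained in $X$. By (T2), $T$ maps part of this circle into the circle of $\Delta_2$. Since $TX=X$, the circle of $\Delta_2$ meets $X$, and is therefore contained in it.

Thus $X$ contains the circle of every cell in the free cluster of $\Delta$. This cluster is infinite, whereas $X\subset\Omega_\Lambda$, a contradiction.
\end{proof}

\section{Connections leave an unbounded region free}\label{s:connections}

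In this section we work in the symmetric model and prove Proposition~\ref{p:free}. Constants denoted by $K$, with or without an index, do not depend on $\nu$.

\subsection{Long connections are rare}
Let $q_k$ be the probability that, among $k$ independent samples from $\nu$, no value appears exactly once. Put
\[
Q=\sum_{k\geq1}k^5q_k .
\]

\begin{lemma}\label{l:nu}
The law $\nu$ can be chosen with infinite support and with $Q$ arbitrarily small.
\end{lemma}

\begin{proof}
Identify $\N$ with the set of pairs $(n,j)$ with $n\geq1$ and $1\leq j\leq2^n$, and call $n$ the \textit{rank}. Fix $n_0\in\N$. Under $\nu$, let the rank be at least $n$ with probability $n_0/n$ for each $n\geq n_0$, and given the rank let $j$ be uniform.

We have $q_1=0$. For $k\geq2$, put $b_k=\lceil10\log_2k\rceil$ and $b=\max\{n_0,b_k\}$. If no value appears exactly once, then either no sample has rank at least $b$, or two samples coincide and have rank at least $b$. Therefore
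\[
q_k\leq\Big(1-\frac{n_0}{b}\Big)^k+k^22^{-b}\leq e^{-k/b_k}\,\mathbf 1_{\{b_k>n_0\}}+\min\{k^22^{-n_0},\,k^{-8}\}.
\]
By dominated convergence, $Q\to0$ as $n_0\to\infty$.
\end{proof}

\begin{lemma}\label{l:rare}
Condition on $\Pi$ and the signs, and fix a singular $\omega\in\Omega$. The probability that $\omega$ is the first term of a connection visiting exactly $k$ distinct cells is at most $q_k$.
\end{lemma}

\begin{proof}
The cells visited by such a connection are the first $k$ cells $\Delta^{(1)},\dots,\Delta^{(k)}$ in the list of Lemma~\ref{l:explore}. If $n_i\geq1$ is the number of visits to $\Delta^{(i)}$, then \eqref{e:relation} becomes
\[
\sum_{i=1}^k n_i\,\eps_{\Delta^{(i)}}\,\alpha_{L_{\Delta^{(i)}}}\in\Z .
\]
If some label belonged to exactly one of these cells, this would be a non-trivial rational relation between $1,\alpha_1,\alpha_2,\dots$. So no label appears exactly once, and Lemma~\ref{l:explore} gives the bound.
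\end{proof}

The support of a connection visiting $k$ distinct cells has diameter at most $2k$. If this support meets $B(0,a)$, then the first cell of the connection meets $B(0,a+2k)$. Each cell has three singular points. So Lemmas~\ref{l:triangulation} and~\ref{l:rare} give, for $a\geq1$,
\begin{equation}\label{e:first}
\prob\big[\text{a connection visiting exactly $k$ cells has support meeting }B(0,a)\big]\leq3K(a+2k)^2q_k .
\end{equation}
Let $G(z,r)$ be the event that the support of some connection has diameter greater than $r$ and meets $B(z,300r)$. Such a connection visits $k>r/2$ cells, in which case $300r+2k\leq602k$. Summing \eqref{e:first} over $k$ gives, for $r\geq1$,
\begin{equation}\label{e:G}
\prob[G(z,r)]\leq K_2\sum_{k>r/2}k^2q_k\leq8K_2\,Q\,r^{-3}.
\end{equation}

\subsection{Renormalisation}
Short connections could still form long chains. To exclude this we use the scheme of Gou\'er\'e \cite{go08} for Boolean models.

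Let $H(z,r)$ be the event that some path from $B(z,r)$ to $\partial B(z,2r)$ is covered by supports of connections, each of which is contained in $B(z,3r)$. This event is determined by the decorated cells meeting $B(z,3r)$. Its probability $p(r)$ does not depend on $z$.

We record a simple inclusion. Suppose that a path from $B(z,r)$ to the complement of $B(z,2r)$ is covered by supports of diameter at most $r$. Stop it at its first visit to $\partial B(z,2r)$. The supports that meet the stopped path are contained in $B(z,3r)$, so $H(z,r)$ occurs.

\begin{lemma}\label{l:renorm}
Let $r_n=100^n$. If $Q$ is small enough, then $p(r_n)\leq2^{-n}$ for all $n\geq0$.
\end{lemma}

\begin{proof}
Let $r\geq1$. On each of the circles $\partial B(0,120r)$ and $\partial B(0,180r)$, fix a set of at most $2000$ points such that every point of the circle is within distance $r$ of one of them.

Suppose that $H(0,100r)$ occurs and $G(0,r)$ does not. Then the path given by $H(0,100r)$ is covered by supports of diameter at most $r$. It crosses both circles, and its endpoints are at distance at least $20r$ from them. By the inclusion above, $H(z_1,r)\cap H(z_2,r)$ occurs for some chosen points $z_1$ on the first circle and $z_2$ on the second.

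The balls $B(z_1,3r)$ and $B(z_2,3r)$ are at distance at least $54r>8$, so these two events are independent by \eqref{e:local}. Together with \eqref{e:G}, this gives a constant $K_3\geq1$ such that
\[
p(100r)\leq K_3\,p(r)^2+K_3\,Q\,r^{-3}\qquad\text{for all }r\geq1 .
\]
The event $H(0,1)$ requires some support to meet $B(0,1)$. So by \eqref{e:first}, after increasing $K_3$, we also have $p(1)\leq K_3Q$.

Assume that $Q\leq1/(16K_3^2)$. We show by induction that $p(r_n)\leq2^{-n}/(4K_3)$. This holds for $n=0$, and if it holds for $n$, then
\[
p(r_{n+1})\leq\frac{4^{-n}}{16K_3}+\frac{r_n^{-3}}{16K_3}\leq\frac{2^{-(n+1)}}{4K_3}. \qedhere
\]
\end{proof}

\subsection{Constructing the infinite free cluster}

\begin{proof}[Proof of Proposition~\ref{p:free}]
By Lemma~\ref{l:nu} we can choose $\nu$ so that Lemma~\ref{l:renorm} applies. Let $Z$ be the union of the supports of all connections, which is also the union of the cells that are not free. Consider the rectangles
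\[
W_n=\begin{cases}[0,4r_{n+1}]\times[0,4r_n]&\text{for $n$ even},\\ [0,4r_n]\times[0,4r_{n+1}]&\text{for $n$ odd}.\end{cases}
\]
Place $401$ equally spaced points on one long side of $W_n$. Suppose that $Z\cap W_n$ contains a path joining the two long sides. This path starts within distance $r_n$ of one of the points, say $z$, and it leaves $B(z,2r_n)$. So either $G(z,r_n)$ or $H(z,r_n)$ occurs. By \eqref{e:G} and Lemma~\ref{l:renorm}, the probability of such a path is at most
\[
401\,\big(8K_2Q\,r_n^{-3}+2^{-n}\big),
\]
which is summable in $n$.

By the Borel--Cantelli lemma, almost surely there is no such path for all large $n$. The set $Z\cap W_n$ is a finite union of closed convex polygons, so by planar duality $W_n\setminus Z$ then contains a path $\gamma_n$ joining the two short sides of $W_n$. The paths $\gamma_n$ and $\gamma_{n+1}$ must intersect. Their union over all large $n$ is thus an unbounded path-connected set $\gamma$ that avoids $Z$.

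Every cell meeting $\gamma$ is free, because the other cells are contained in $Z$. There are infinitely many cells meeting $\gamma$. They are connected under adjacency, since whenever $\gamma$ passes through an edge or a vertex it meets all the cells containing that edge or vertex. They therefore lie in an infinite free cluster.
\end{proof}

\appendix

\section{The triangulation}\label{s:app}

\begin{proof}[Proof of Lemma~\ref{l:triangulation}]
Almost surely, the points of $\Pi$ are dense in the plane, finitely many of them arrive in any bounded set by any given time, and their arrival times are distinct. So every open unit disc has a first point, and hence contains a point of $V$.

Every open unit disc containing a point $z$ contains one of the open discs of radius $1/2$ centred on $(z+\frac14\Z^2)\cap B(z,2)$. The number $K_4$ of these smaller discs does not depend on $z$. If a point arriving at $z$ at time $t$ belongs to $V$, then one of the smaller discs has received no point before time $t$. By the Mecke formula, the intensity of $V$ is at most
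\[
\int_0^\infty K_4\,e^{-\pi t/4}\,dt<\infty .
\]
In particular, $V$ is almost surely locally finite.

Almost surely no three points of $\Pi$ are collinear and no four lie on a circle. The Delaunay tessellation of $V$ is therefore a triangulation of the plane. Its triangles are those with vertices in $V$ whose open circumscribed disc contains no point of $V$. Such a disc has radius less than one, so every triangle has diameter at most $2$.

It follows that the triangles meeting a set $A$ are determined by the points of $V$ within distance $2$ of $A$. Whether a point belongs to $V$ is determined by the arrivals within distance $2$ of it. This proves the locality statement.

Finally, the triangles meeting $B(0,a)$ are faces of a planar graph with vertices in $V\cap B(0,a+2)$. By Euler's formula there are at most $2\,|V\cap B(0,a+2)|$ of them. Taking expectations gives the last claim.
\end{proof}

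\end{document}
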